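\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aw}{\boldsymbol{A_\omega}}
\newcommand{\Am}{\boldsymbol{A^-_\omega}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\var}{Var_{[0,1]}}
\allowdisplaybreaks

\title{\bf On the order of Diophantine conditions in the law of the iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a $1$-periodic function with mean zero and bounded variation, and let $(n_k)_{k\ge1}$ be distinct positive integers. Aistleitner, Berkes and Tichy introduced a Diophantine condition which excludes linear relations of length at most $\omega_N$ beyond the $N$ smallest $n_k$. It gives the permutation-invariant CLT for $f(n_kx)$ if $\omega_N\to\infty$, and the LIL if $\omega_N\ge(\log N)^\alpha$. We prove the LIL, also for the discrepancy, when $\omega_N\ge2\log\log N$, using a much smaller range of coefficients. We show that the growth hypothesis cannot be dropped: the LIL can fail whenever $\omega_N=o((\log\log N)^{1/4})$, and the CLT can fail whenever $\omega_N$ is bounded. For general $\omega_N$-wise independent random variables we find a necessary and sufficient growth condition for the LIL. We also give explicit sequences $n_k\le k^{C\log\log k}$ obeying the CLT and LIL after every permutation.
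\end{abstract}

\section{Introduction}

Throughout, $f$ is a real function with
\begin{equation}\label{fcond}
f(x+1)=f(x),\qquad \int_0^1f(x)\,dx=0,\qquad \var f<\infty,
\end{equation}
$\|f\|$ is its $L_2(0,1)$ norm, and $(n_k)_{k\ge1}$ is a sequence of distinct positive integers, not necessarily increasing. Put $\phi(N)=(2N\log\log N)^{1/2}$. We study the central limit theorem
\begin{equation}\label{clt}
N^{-1/2}\sum_{k=1}^Nf(n_kx)\stackrel{\mathcal D}{\longrightarrow}\mathcal N(0,\|f\|^2)
\end{equation}
on $[0,1]$ with Lebesgue measure, and the law of the iterated logarithm
\begin{equation}\label{lil}
\limsup_{N\to\infty}\frac1{\phi(N)}\sum_{k=1}^Nf(n_kx)=\|f\|\quad\text{a.e.}
\end{equation}
For exponentially growing $n_k$, the work of Kac \cite{kac}, Gaposhkin \cite{gap} and Aistleitner and Berkes \cite{ab} ties the CLT to the equation $an_k+bn_l=c$. In the same setting Aistleitner, Fr\"uhwirth and Prochno \cite{afp} found that the LIL needs a stronger restriction on this equation than the CLT does. Fukuyama \cite{fu} discovered that the asymptotic behavior may change when the $n_k$ are rearranged.

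For subexponential sequences, permutation-invariant results have been obtained from equations with many terms; see \cite{hlp} and the survey \cite{survey}. Let $\boldsymbol\omega=(\omega_k)_{k\ge1}$ be a nondecreasing sequence of positive numbers, and call the position of $n_k$ in the increasing rearrangement of the sequence its \emph{rank}. Aistleitner, Berkes and Tichy \cite{abt} considered

\medskip\noindent
{\bf Condition $\Aw$.} For $N\ge N_0$, no term of rank greater than $N$ occurs in a relation
\begin{equation}\label{rel}
a_1n_{k_1}+\dots+a_rn_{k_r}=0,\qquad 2\le r\le\omega_N,
\end{equation}
with distinct indices and integer coefficients $0<|a_j|\le N^{\omega_N}$.

\begin{theoremA}[{\cite[Theorem 2]{abt}}]
Assume $\Aw$ and (\ref{fcond}). If $\omega_k\to\infty$, then (\ref{clt}) holds. If $\omega_k\ge(\log k)^\alpha$ for some $\alpha>0$ and all large $k$, then (\ref{lil}) holds.
\end{theoremA}

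It is natural to ask whether the extra hypothesis for the LIL is needed, and if so, how fast $\omega_k$ has to grow. Our first result lowers the required order exponentially. It also uses only the following weaker condition.

\medskip\noindent
{\bf Condition $\Am$.} The requirement of $\Aw$ holds for coefficients $0<|a_j|\le N$.

\medskip
Write $D_N(x)$ for the discrepancy of $n_1x,\dots,n_Nx$ modulo $1$.

\begin{theorem}\label{th1}
Let $\omega_k\to\infty$ and let $(n_k)_{k\ge1}$ satisfy $\Am$. Then (\ref{clt}) holds for every $f$ satisfying (\ref{fcond}). If
\begin{equation}\label{growth}
\liminf_{k\to\infty}\frac{\omega_k}{\log\log k}\ge1\qquad\text{and}\qquad
\limsup_{k\to\infty}\frac{\omega_k}{\log\log k}\ge2,
\end{equation}
then (\ref{lil}) holds for every such $f$, and
\begin{equation}\label{disc}
\limsup_{N\to\infty}\frac{ND_N(x)}{\phi(N)}=\frac12\quad\text{a.e.}
\end{equation}
The first relation in (\ref{growth}) alone gives the upper bounds in (\ref{lil}) and (\ref{disc}).
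\end{theorem}

Neither Diophantine condition depends on the order of the terms, so these conclusions survive every permutation. The next theorem shows that a power of $\log\log k$ is really needed for the LIL, and that the hypothesis $\omega_k\to\infty$ for the CLT is optimal.

\begin{theorem}\label{th2}
{\rm(i)} If $\omega_k=o((\log\log k)^{1/4})$, there is a sequence $(n_k)_{k\ge1}$ satisfying $\Aw$ such that
\begin{equation}\label{small}
\lim_{N\to\infty}\frac1{\phi(N)}\sum_{k=1}^Ne^{2\pi in_kx}=0\quad\text{a.e.}
\end{equation}
{\rm(ii)} If $\omega_k=o((\log\log k)^{1/2})$, there is a sequence satisfying $\Am$ and (\ref{small}).

\noindent
{\rm(iii)} If $\boldsymbol\omega$ is bounded, there is an increasing sequence satisfying $\Aw$ for which (\ref{clt}) fails with $f(x)=\cos2\pi x$.
\end{theorem}

If $\omega_k\to\infty$, the sequence in (i) obeys the CLT after every permutation, yet it violates the LIL for every nonzero trigonometric polynomial with mean zero. On the scale $\omega_k=(\log\log k)^\gamma$, the critical exponent for the LIL thus lies in $[1/4,1]$ for $\Aw$ and in $[1/2,1]$ for $\Am$. We have not determined its exact value.

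The corresponding probabilistic problem can be solved completely. Call a sequence $(\xi_k)_{k\ge1}$ of random variables, each uniformly distributed on $[0,1)$, \emph{$\boldsymbol\omega$-independent} if every $\xi_k$ is independent of every family of at most $\omega_k$ of its predecessors.

\begin{theorem}\label{th3}
The relation
$$\limsup_{N\to\infty}\frac1{\phi(N)}\sum_{k=1}^Nf(\xi_k)=\|f\|\quad\text{a.s.}$$
holds for all $\boldsymbol\omega$-independent sequences and all $f$ satisfying (\ref{fcond}) if and only if $\boldsymbol\omega$ satisfies (\ref{growth}).
\end{theorem}

The counterexamples in Theorem \ref{th3} are not of the form $\{n_kx\}$. They show that neither constant in (\ref{growth}) can be lowered by an argument which uses only limited independence.

Subexponential sequences satisfying $\Aw$ were obtained in \cite{abt} by random selection, and the lack of concrete examples was pointed out there. Our last result supplies some. Let $p_i$ be the least prime exceeding $2^{2^i}$.

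\begin{theorem}\label{th4}
Let $\omega_k=2\log\log k$ for large $k$, and let $(n_k)_{k\ge1}$ list the numbers
$$\sum_{s=1}^{2i}(t^s\bmod p_i)\,b_i^{2i+s},\qquad i\ge3,\quad 1\le t<p_i,$$
in increasing order. If $b_i=8^{2^i}$, then $\Am$ holds and $n_k\le k^{C\log\log k}$ for large $k$. If $b_i=8^{i2^i}$, then $\Aw$ holds and $n_k\le k^{C(\log\log k)^2}$ for large $k$. In both cases (\ref{clt}), (\ref{lil}) and (\ref{disc}) hold after every permutation.
\end{theorem}

As in \cite{abt}, we prove Theorem \ref{th1} by discarding terms of small rank and computing moments. To manage with so few moments we use the extremal polynomials of Chebyshev, Markov and Stieltjes. The classical moment problem and duality with polynomial approximation were applied to $k$-wise independence by Benjamini, Gurel-Gurevich and Peled \cite{bgp}, and both ideas enter Theorem \ref{th3}. Theorem \ref{th2} combines the sets of Bose and Chowla \cite{bc} with Weil's bound and a random lifting from a cyclic group to the integers. Theorem \ref{th4} uses the Vandermonde argument familiar from Sidon sets and BCH codes.

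\section{Proofs}

We write $e(x)=e^{2\pi ix}$ and $\|\cdot\|_s$ for the $L_s$ norm of a random variable. The letter $G$ denotes a standard normal variable or vector, and $\overline\Phi$ is the standard normal tail function.

\subsection{Proof of Theorem \ref{th1}}

We work in a setting which also covers Theorem \ref{th3}. Let each $\xi_k$ be uniform on $[0,1)$, let $\rho$ be a permutation of $\N$, and put $\N_L=\{k:\rho(k)>L\}$. Thus $\N_L$ omits exactly $L$ indices. Assume that for all large $L$
\begin{equation}\label{orth}
\E\,e(a_1\xi_{k_1}+\dots+a_r\xi_{k_r})=0
\end{equation}
whenever $r\le\omega_L$, $0<|a_j|\le L$, the indices are distinct and at least one of them lies in $\N_L$. Under $\Am$ this holds for $\xi_k=\{n_kx\}$, with $\rho(k)$ the rank of $n_k$. Below, $L$ is always large.

By a \emph{weight} we mean a nonnegative trigonometric polynomial $w$ in finitely many variables $\xi_1,\dots,\xi_K$ with $\E w=1$. Let $\PP_w$ be the probability with density $w$.

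\begin{lemma}\label{lmom}
Let $g$ be a trigonometric polynomial of degree at most $d$. If $s\le\omega_L$ and $sd\le L$, then the mixed moments of order at most $s$ of the variables $g(\xi_k)$, $k\in\N_L$, are the same as for independent uniform $\xi_k$. This remains true under $\PP_w$ if $s+K\le\omega_L$ and $L\ge L_0(w)$.
\end{lemma}

\begin{proof}
A product of at most $s$ of these variables expands into exponentials $e(\sum a_k\xi_k)$ with at most $s$ nonzero coefficients, each of modulus at most $sd$. By (\ref{orth}) only the constant term contributes to the expectation. If $L$ exceeds $\rho(1),\dots,\rho(K)$ and the degree of $w$, then (\ref{orth}) still applies after a nonconstant exponential is multiplied by a term of $w$.
\end{proof}

\medskip\noindent{\it Reduction to trigonometric polynomials.}
For a finite set $A\subset\N$ put
$$W(g,A)=\max_N\,\sup_t\Big|\sum_{k\in A,\,k\le N}g(\xi_k-t)\Big|.$$

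\begin{lemma}\label{lmax}
Let $g$ be a real trigonometric polynomial with mean zero and degree at most $d$. Let $s\ge4$ be even, $s\le\omega_L$, $sd\le L$, and let $A\subset\N_L$, $|A|\le M$. Then, with an absolute implied constant,
$$\|W(g,A)\|_s\ll d^{1/4}\big(\|g\|\sqrt{sM}+s\|g\|_\infty M^{1/4}\big).$$
\end{lemma}

\begin{proof}
Fix $t$. By Lemma \ref{lmom} and Bernstein's inequality for independent variables, the sum over any $B\subset A$ has $L_s$ norm $\ll\|g\|\sqrt{s|B|}+s\|g\|_\infty$. Bisect $A$ repeatedly. At level $i\le\lceil\log_2M\rceil$ there are at most $2^i$ pieces, each of size at most $2^{1-i}M$, and an initial segment of $A$ is a disjoint union of at most one piece from each level. So the maximum over $N$ has $L_s$ norm
$$\ll\sum_i2^{i/4}\big(\|g\|\sqrt{s2^{-i}M}+s\|g\|_\infty\big)\ll\|g\|\sqrt{sM}+s\|g\|_\infty M^{1/4}.$$
A trigonometric polynomial $T$ of degree at most $d$ satisfies $\|T'\|_\infty\le2\pi d\|T\|_\infty$, and hence $\|T\|_\infty^s\le2^{s+1}\pi d\int_0^1|T(t)|^s\,dt$. Apply this to each partial sum, as a function of $t$, and use Fubini's theorem.
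\end{proof}

Let $\psi(x)=\{x\}-1/2$, let $\psi_d$ and $f_d$ be the $d$-th Fourier partial sums of $\psi$ and $f$, and put
$$R_d(A)=\sup_t\Big|\sum_{k\in A}(\psi-\psi_d)(\xi_k-t)\Big|.$$
We have $f(x)=-\int\psi(x-t)\,df(t)$ a.e., the integral being taken over one period. Thus
\begin{equation}\label{rem}
\Big|\sum_{k\in A}(f-f_d)(\xi_k)\Big|\le R_d(A)\var f\quad\text{a.s.}
\end{equation}
The centered indicator of $[a,b)$ equals $\psi(x-b)-\psi(x-a)$ everywhere. For these functions (\ref{rem}) therefore holds simultaneously, with the bound $2R_d(A)$.

Let $J=[L/4]>d$. By Vaaler \cite{va} there are real trigonometric polynomials $\psi^-\le\psi\le\psi^+$ of degree at most $J$ with $\int_0^1|\psi^\pm-\psi|\le1/J$. Their Fourier coefficients differ from those of $\psi$ by at most $1/J$. Hence
$$\psi^\pm-\psi_d=h^\pm+\sum_Ug_U^\pm,\qquad \|h^\pm\|_\infty\le3d/J,$$
where $U$ runs over the numbers $d,2d,4d,\dots$ less than $J$, and $g^\pm_U$ collects the frequencies $U<|j|\le\min(2U,J)$. The coefficients of $g_U^\pm$ have modulus at most $2/U$, so $\|g_U^\pm\|\ll U^{-1/2}$ and $\|g_U^\pm\|_\infty\ll1$. For $A\subset\N_L$, $|A|\le M$, we obtain
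\begin{equation}\label{split}
\max_NR_d(A\cap[1,N])\le\frac{3dM}J+\sum_{\pm,U}W(g_U^\pm,A),
\end{equation}
and Lemma \ref{lmax} gives
\begin{equation}\label{dyad}
\|W(g_U^\pm,A)\|_s\ll U^{-1/4}\sqrt{sM}+s(UM)^{1/4}.
\end{equation}
The last bound holds for every $U$ if $s=4$. It also holds for even $s$ with $4\le s\le\omega_L$ and $2sU\le L$.

We can now prove (\ref{clt}). For $f_d$ it follows from Lemma \ref{lmom} with $L=[N^{1/4}]$ and the method of moments. For $f-f_d$ take $L=[N^{2/3}]$ and $A=[1,N]\cap\N_L$. By (\ref{rem})--(\ref{dyad}) with $s=4$, the sum over $A$ has $L_2$ norm $O(d^{-1/4}\sqrt N)+o(\sqrt N)$. At most $L$ terms remain. By the theorem of G\'al \cite{gal} and Koksma \cite{kok}, a sum of at most $L$ distinct integer dilates of a fixed function satisfying (\ref{fcond}) has $L_2$ norm $O(\sqrt L\log\log L)$, which is $o(\sqrt N)$. Letting $d\to\infty$ gives (\ref{clt}).

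For the rest of this subsection assume the first relation in (\ref{growth}).

\begin{lemma}\label{lrem}
With an absolute constant $C$, we have $\limsup_NR_d([1,N])/\phi(N)\le Cd^{-1/4}$ a.s.
\end{lemma}

\begin{proof}
Let $M=2^\ell$, $L=[\sqrt M]$, $A=[1,M]\cap\N_L$ and $s=2[\frac14\log\ell]$. Then $s\le\omega_L$ for large $\ell$. Split the sum in (\ref{split}) into $W'$, where $U\le\ell^4$, and $W''$, where $U>\ell^4$. For large $\ell$, (\ref{dyad}) yields
$$\|W'\|_s\ll d^{-1/4}\sqrt{sM},\qquad \|W''\|_4\ll\ell^{-1}\sqrt M.$$
By Markov's inequality, $\PP(W'>e^4\|W'\|_s)\le e^{-4s}\ll\ell^{-2}$ and $\PP(W''>\sqrt M)\ll\ell^{-4}$. The omitted indices and the first term in (\ref{split}) contribute $O_d(\sqrt M)$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\medskip\noindent{\it Polynomial bounds for tails.}
Let $H_m$ be the monic Hermite polynomials, so that $H_{m+1}(z)=zH_m(z)-mH_{m-1}(z)$ and $\E H_m(G)^2=m!$.

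\begin{lemma}\label{lpol}
{\rm(a)} If $m\ge1$, $a\ge1$ and $|z|\ge2a\sqrt m$, then $H_m(z)^2/m!\ge(ae)^{2m}/(e\sqrt m)$.

\noindent
{\rm(b)} For every $0<\eta<1$ there is $C=C(\eta)$ with the following property. If $m$ is large and $0\le\lambda\le2\sqrt{(1-\eta)m}$, there are polynomials $Q^-\le\one_{[\lambda,\infty)}\le Q^+$ of degree at most $2m$ such that $\E|Q^\pm(G)|\le2$ and
$$C^{-1}\overline\Phi(\lambda)\le\E Q^-(G)\le\E Q^+(G)\le C\,\overline\Phi(\lambda).$$
\end{lemma}

\begin{proof}
(a) We may take $z>0$. The recurrence and induction give
$$H_{j+1}(z)/H_j(z)\ge a\big(\sqrt m+\sqrt{m-j}\big),\qquad 0\le j<m.$$
Since $\sum_{i=1}^m\log(1+\sqrt{i/m})\ge m\int_0^1\log(1+\sqrt u)\,du=m/2$, we get $H_m(z)\ge a^m(em)^{m/2}$. Now use $m!\le e\sqrt m\,(m/e)^m$.

(b) Let $x_1<\dots<x_m$ be the zeros of $H_m$, and let $V_i$ be the sum of the Gauss quadrature weights for the normal law at $x_i,\dots,x_m$. The Markov--Stieltjes construction \cite[\S3.41]{sz} provides polynomials $Q_i^+\ge\one_{[x_i,\infty)}$ and $Q_i^-\le\one_{(x_i,\infty)}$ of degree at most $2m-2$ which agree with these indicators at all the zeros. The quadrature is exact for them, so
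$$V_{i+1}=\E Q_i^-(G)\le\overline\Phi(x_i)\le\E Q_i^+(G)=V_i.$$
The function $H_m(z)e^{-z^2/4}$ solves $y''+(m+\frac12-\frac14z^2)y=0$. For $|z|\le\lambda+1$ the coefficient of $y$ is at least $\eta m/2$. By Sturm's comparison theorem, each closed interval of length $\pi(\eta m/2)^{-1/2}$ in this range contains a zero. So we can choose $i$ with $x_i\le\lambda<x_{i+1}$, and $x_{i+2}-x_{i-1}\ll_\eta m^{-1/2}$. Take $Q^+=Q_i^+$ and $Q^-=Q_{i+1}^-$. Then
$$\overline\Phi(x_{i+2})\le\E Q^-(G)\le\E Q^+(G)\le\overline\Phi(x_{i-1}).$$
The logarithmic derivative of $\overline\Phi$ is $O(\sqrt m)$ in this range, so both outer terms are comparable to $\overline\Phi(\lambda)$. Finally, $\E|Q^\pm(G)|\le2$ because $Q^+\ge0$, $Q^-\le1$ and both means lie in $[0,1]$.
\end{proof}

To use these polynomials we need a crude bound for their coefficients. If $Q$ is a polynomial on $\R^K$ of degree at most $s$, $s\ge1$, then
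\begin{equation}\label{coef}
\text{the sum of the moduli of the coefficients of $Q$}\ \le\ (3s(K+1))^s\,\E|Q(G)|.
\end{equation}
Indeed, the hypercontractive inequality $\|Q(G)\|_4\le3^{s/2}\|Q(G)\|_2$ (see \cite[Ch.~5]{ja}) and H\"older's inequality give $\|Q(G)\|_2\le3^s\|Q(G)\|_1$. The orthonormal Hermite expansion of $Q$ has at most $(K+1)^s$ terms, and the moduli of the coefficients of each basis polynomial add up to at most $s^s$.

Fix now a real trigonometric polynomial $g$ with mean zero and $\|g\|=1$. Let $Z^*_n=n^{-1/2}\sum_{k\le n}g(U_k)$, where the $U_k$ are independent and uniform. Expand $\E(Z_n^*)^s$ according to the partition of the $s$ factors by equal indices. There are at most $s^s$ partitions. Those with a singleton contribute $0$, each pairing contributes $1+O(s^2/n)$, and any other partition contributes at most $\|g\|_\infty^sn^{-1/2}$ in modulus. Together with (\ref{coef}) this shows that for $n\ge n_0(g)$
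\begin{equation}\label{comp}
|\E Q(Z_n^*)-\E Q(G)|\le n^{-1/3}\,\E|Q(G)|\qquad\text{if }\deg Q\le2\log\log n.
\end{equation}
Write $S_N=\sum_{k\le N}g(\xi_k)$ and $Z(A)=|A|^{-1/2}\sum_{k\in A}g(\xi_k)$.

\begin{lemma}\label{lup}
We have $\limsup_N|S_N|/\phi(N)\le1$ a.s.
\end{lemma}

\begin{proof}
Fix $a,\theta>1$ and choose $c<1$ with $c(1+\log a)>1$. Put $M_j=[\theta^j]$, $L=[\sqrt{M_j}]$, $A=[1,M_j]\cap\N_L$ and $m=[\frac c2\log j]$. Since $\log\log L\sim\log j$, we have $2m\le\omega_L$ for large $j$. Lemma \ref{lmom} and (\ref{comp}) give $\E H_m(Z(A))^2\le2\,m!$. By Lemma \ref{lpol}(a),
$$\PP\big(|Z(A)|\ge a\sqrt{2\log j}\big)\le2e\sqrt m\,(ae)^{-2m}=j^{-c(1+\log a)+o(1)}.$$
This is summable, so $\limsup_j|S_{M_j}|/\phi(M_j)\le a$ a.s. Next apply Lemma \ref{lmax} to $(M_j,M_{j+1}]\cap\N_L$ with $s=2[\frac14\log j]$. Markov's inequality, used as in Lemma \ref{lrem}, shows that a.s., for large $j$,
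$$\max_{M_j<N\le M_{j+1}}|S_N-S_{M_j}|\ll_g\sqrt{\theta-1}\,\phi(M_j).$$
Let $a$ and $\theta$ decrease to $1$.
\end{proof}

\begin{lemma}\label{llow}
If both relations in (\ref{growth}) hold, then $\limsup_NS_N/\phi(N)\ge1$ a.s.
\end{lemma}

\begin{proof}
Fix $0<\ve<1$, an integer $\theta\ge2$ and a weight $w$. Let $L\to\infty$ through values for which $\omega_L\ge(2-\ve)\Lambda$, where $\Lambda=\log\log L$. Put
$$m=[(1-\ve)\Lambda/2],\qquad\lambda=(1-\ve)\sqrt{2\Lambda},\qquad p=\overline\Phi(\lambda)=(\log L)^{-(1-\ve)^2+o(1)}.$$
For large $L$, Lemma \ref{lpol}(b) applies with $\eta=\ve/2$, and Lemma \ref{lmom} applies under $\PP_w$ with $s=4m$. For the integers $j$ with $L^3\le\theta^j\le L^4$ let
$$Z_j=Z\big((\theta^{j-1},\theta^j]\cap\N_L\big),\qquad F_j=\{Z_j\ge\lambda\}.$$
There are $\nu\sim\log L/\log\theta$ such $j$, so $\nu p\to\infty$. We have
$$Q^-(Z_j)\le\one_{F_j}\le Q^+(Z_j),\qquad\one_{F_i\cap F_j}\le Q^+(Z_i)Q^+(Z_j).$$
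The $\PP_w$-expectations of these polynomials are the same as in the independent case, and the error in (\ref{comp}) is $o(p)$. Hence
$$\frac p{2C}\le\PP_w(F_j)\le2Cp,\qquad\PP_w(F_i\cap F_j)\le4C^2p^2\quad(i\ne j),$$
where $C$ depends only on $\ve$. By the Cauchy--Schwarz inequality, for large $L$,
$$\PP_w\Big(\bigcup_jF_j\Big)\ge\frac{(\nu p/2C)^2}{2C\nu p+4C^2\nu^2p^2}\ge\frac1{20C^4}.$$
The $L$ omitted indices are negligible. So Fatou's lemma shows that the event
$$F=\Big\{\limsup_{j\to\infty}\frac{S_{\theta^j}-S_{\theta^{j-1}}}{\phi(\theta^j)}\ge(1-\ve)\sqrt{1-1/\theta}\Big\}$$
satisfies $\PP_w(F)\ge1/(20C^4)$ for every weight $w$.

Trigonometric polynomials in finitely many $\xi_k$ are dense in $L_2$ of the $\sigma$-field generated by the sequence. If $\PP(F)<1$, let such polynomials $h$ converge to $\one_{F^c}$. The weights $w=|h|^2/\E|h|^2$ then satisfy $\PP_w(F)\to0$, a contradiction. Thus $\PP(F)=1$, and Lemma \ref{lup} gives
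$$\limsup_N S_N/\phi(N)\ge(1-\ve)\sqrt{1-1/\theta}-\theta^{-1/2}\quad\text{a.s.}$$
Let $\ve\to0$ and $\theta\to\infty$.
\end{proof}

Lemmas \ref{lup} and \ref{llow} give the two halves of (\ref{lil}) for $f_d$. They pass to $f$ as $d\to\infty$, by (\ref{rem}) and Lemma \ref{lrem}. For (\ref{disc}), apply Lemma \ref{lup} to arbitrarily fine finite nets in the unit sphere of the space of real trigonometric polynomials with mean zero and degree at most $d$. This shows that its bound holds a.s.\ uniformly on that sphere. A centered indicator has norm at most $1/2$, so
$$\limsup_N ND_N/\phi(N)\le\tfrac12+O(d^{-1/4})\quad\text{a.s.}$$
for every $d$. The lower bound follows from (\ref{lil}) for the centered indicator of $[0,1/2)$. Theorem \ref{th1} is proved.

\subsection{Proof of Theorem \ref{th2}}

The sequences consist of blocks which have no short relations, but whose exponential sums are rarely large. We use the following case of Weil's bound \cite[Theorem 1]{katz}: if $\F_{q^n}=\F_q(\vartheta)$, $n\ge2$, and $\chi$ is a nontrivial character of $\F_{q^n}^*$, then
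\begin{equation}\label{weil}
\Big|\sum_{t\in\F_q}\chi(\vartheta+t)\Big|\le(n-1)\sqrt q.
\end{equation}
In this subsection probabilities and expectations refer to the construction, not to $x$.

\begin{lemma}\label{lblock}
There is an absolute constant $C_0\ge1$ with the following property. Let $q$ be a prime and let $n,r,H,K\ge2$ be integers with
$$q^n\ge(3qH)^{r+1},\qquad nK^2\le\sqrt q.$$
Then there are independent random integers $w_t\in[1,2q^n]$, $t\in\F_q$, such that:
\begin{itemize}
\item[{\rm(a)}] for every outcome, $\sum a_tw_t\ne0$ for each nonzero integer vector $(a_t)$ with $|a_t|\le H$ and at most $r$ nonzero entries;
\item[{\rm(b)}] all but at most $C_0q/K$ of the $w_t$ are nonrandom;
\item[{\rm(c)}] $|\sum_t\E\,e(w_tx)|\le C_0n\sqrt q\log K$ for all $x\in[0,1]$ outside a set of measure at most $1/q$.
\end{itemize}
\end{lemma}

\begin{proof}
There are at most $(3qH)^r$ vectors as in (a). For each of them
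$$\prod_{a_t>0}(X+t)^{a_t}-\prod_{a_t<0}(X+t)^{-a_t}$$
is a nonzero polynomial over $\F_q$ of degree at most $rH$. Since $r<n<q$, these polynomials have at most $rH(3qH)^r\le q^n/3$ roots altogether. The proper subfields of $\F_{q^n}$ contain at most $2q^{n/2}<q^n/2$ elements. Choose $\vartheta\in\F_{q^n}$ outside both sets.

Let $M=q^n-1$, and let $v_t\in[0,M)$ be the logarithm of $\vartheta+t$ with respect to a generator of $\F_{q^n}^*$. Then $\sum a_tv_t\not\equiv0\pmod M$ for every vector in (a); in particular $v_t\ne0$. By (\ref{weil}),
\begin{equation}\label{weil2}
\Big|\sum_te(uv_t/M)\Big|\le n\sqrt q\qquad\text{if }M\nmid u.
\end{equation}
The trapezoidal function $\tau=K\one_{[0,1]}*\one_{[0,1/K]}$ satisfies $\tau(y)+\tau(y+1)=1$ on $[0,1)$. Independently for each $t$, let $w_t=v_t$ with probability $\tau(v_t/M)$, and $w_t=v_t+M$ otherwise. Then (a) holds.

The integer $w_t$ is random only if $v_t/M<1/K$. By (\ref{weil2}) and the Erd\H os--Tur\'an inequality with $K$ frequencies, the number of such $t$ is $\ll q/K+n\sqrt q\log K\ll q/K$. This proves (b).

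The Fourier transform of $\tau$ satisfies $|\widehat\tau(y)|\le\min(1,|y|^{-1},Ky^{-2})$, so
$$\sup_y\sum_{u\in\mathbb Z}|\widehat\tau(u-y)|+\int_\R|\widehat\tau(y)|\,dy\ll\log K.$$
By Poisson summation,
$$\E\,e(w_tx)=\sum_{i\in\mathbb Z}\tau\Big(\frac{v_t}M+i\Big)e\big((v_t+iM)x\big)=\sum_{u\in\mathbb Z}\widehat\tau(u-Mx)\,e(uv_t/M).$$
Sum over $t$. The terms with $M\nmid u$ contribute $O(n\sqrt q\log K)$ by (\ref{weil2}). The others contribute at most $q\sum_i|\widehat\tau(M(i-x))|$, whose integral over $[0,1]$ is $\ll qM^{-1}\log K\le q^{-1}\log K$. Markov's inequality gives (c).
\end{proof}

We join independent blocks of this kind as follows. Multiply each new block, with parameters $r,H$, by a nonrandom positive integer exceeding $rH$ times the largest possible value of any earlier term. Dilation preserves Lebesgue measure modulo $1$, so (a)--(c) remain valid. All terms are distinct, and later blocks have larger terms.

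Suppose that a relation has its largest term in this block, and has at most $r$ terms with coefficients bounded by $H$. By (a), the block contributes a nonzero multiple of its multiplier. The earlier terms cannot cancel this, so there is no such relation. Consequently $\Aw$ holds, for every outcome, provided each block satisfies
\begin{equation}\label{par}
r\ge\omega_{N'},\qquad H\ge(N')^r,
\end{equation}
where $N'$ counts the terms in that block and all earlier ones. For $\Am$ the second requirement can be replaced by $H\ge N'$.

\medskip\noindent{\it Proof of} (i) {\it and} (ii).
We proceed in stages $\ell\ge\ell_0$. At stage $\ell$ put $r=\lceil\omega_{2^{\ell+2}}\rceil+1$ and
$$H=2^{(\ell+2)r},\ \ n=2(r+1)^2\ \text{ in case (i)},\qquad H=2^{\ell+2},\ \ n=4(r+1)\ \text{ in case (ii)}.$$
In both cases $n=o(\sqrt{\log\ell})$, so $K=[\sqrt{\log\ell}/n]$ tends to infinity. Choose a prime $q$ with $2^\ell\le Kq\le2^{\ell+1}$. For large $\ell$ we have $2^{\ell+2}\le q^2$, and the hypotheses of Lemma \ref{lblock} hold. Stage $\ell$ consists of $K$ blocks with these parameters. The terms of each block are listed in an independent, uniformly random order. The number of terms up to the end of the stage lies between $2^\ell$ and $2^{\ell+2}$. Hence the required Diophantine condition holds.

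The exceptional sets in (c) have total measure at most $K/q$ at stage $\ell$, and this is summable in $\ell$. Almost every $x$ therefore lies in only finitely many of them. Fix such an $x$ and a large $\ell$. For $i\le K$, the sum of $e(n_kx)$ over the first $i$ blocks of the stage has expectation
$$O(Kn\sqrt q\log K)=O(\sqrt{q\log\ell}\,\log K).$$
By (b), it differs from its expectation by a sum of at most $C_0q$ independent centered variables bounded by $2$. By Hoeffding's inequality this difference is $O(\sqrt{q\log\ell})$, except with probability at most $\ell^{-3}$.

It remains to treat incomplete blocks. Condition on the values of a block, let $z_1,\dots,z_q$ be the numbers $e(n_kx)$ in their random order, and put
$$Y_j=z_1+\dots+z_j-\frac jq(z_1+\dots+z_q).$$
For $j\le q/2$ the variables $Y_j/(q-j)$ form a martingale with increments $O(1/q)$; cf.\ Serfling \cite{se}. Apply the maximal Azuma--Hoeffding inequality to its real and imaginary parts, and do the same for the reversed order. This gives $\max_j|Y_j|\ll\sqrt{q\log\ell}$, except with probability at most $\ell^{-3}$.

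Since $K\le\ell$, the Borel--Cantelli lemma shows that a.s., for large $\ell$, every initial partial sum of stage $\ell$ is
$$\ll\sqrt{q\log\ell}\,\log K\ll\frac{\log K}{\sqrt K}\sqrt{2^\ell\log\ell}=o(\phi(2^\ell)).$$
Adding over the stages gives $\sum_{k\le N}e(n_kx)=o(\phi(N))$ a.s. By Fubini's theorem, almost every outcome of the construction satisfies (\ref{small}).

\medskip\noindent{\it Proof of} (iii).
Fix integers $r\ge\max(2,\sup_k\omega_k)$ and $K\ge4C_0$, and put $n=2(r+1)^2$, $b=C_0n\log K$. Use one block at each stage, with $H=q^{2r}$. Let the primes $q$ be large and grow so fast that the number of earlier terms is $o(\sqrt q)$. Then Lemma \ref{lblock} applies and (\ref{par}) holds. Choose $y>0$ so large that
$$e^{-2y^2}<\overline\Phi\big(\sqrt2(y+b+1)\big).$$
For each $x$, (b) and Hoeffding's inequality show that $\sum_t\cos2\pi w_tx$ exceeds its expectation by $y\sqrt q$ with probability at most $\exp(-Ky^2/(2C_0))\le e^{-2y^2}$. By (c) and Fubini's theorem, we can fix an outcome of each block for which the set
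$$\Big\{x\in[0,1]:\ \sum_t\cos2\pi w_tx>(y+b)\sqrt q\Big\}$$
has measure at most $e^{-2y^2}+1/q$. Arrange all terms increasingly. Along the ends of the blocks, this bound contradicts convergence to $\mathcal N(0,1/2)$. Theorem \ref{th2} is proved.

\subsection{Proof of Theorem \ref{th3}}

An $\boldsymbol\omega$-independent sequence satisfies (\ref{orth}) with $\rho(k)=k$, so sufficiency was proved in Section 2.1.

For necessity we construct fair random signs $X_k$, each independent of any family of at most $\omega_k$ predecessors, whose partial sums $S_n$ do not satisfy $\limsup|S_n|/\phi(n)=1$ a.s. This is enough. Indeed, take independent uniform variables $U_k$, independent of the signs, and put $\xi_k=(1-X_k)/4+U_k/2$. This sequence is $\boldsymbol\omega$-independent, and $X_k=f(\xi_k)$ for $f=\one_{[0,1/2)}-\one_{[1/2,1)}$. So the LIL fails for $f$ or for $-f$.

We need the Gaussian case of the restricted range inequality of Mhaskar and Saff \cite{ms} (see also \cite[\S III.6]{st}). For every $a>1$ there is $\kappa>0$ such that, for all large $d$ and all polynomials $Q$ of one variable with degree at most $d$,
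\begin{equation}\label{mrs}
\E\,|Q(G)|\one_{\{|G|\ge a\sqrt{2d}\}}\le e^{-\kappa d}\,\E|Q(G)|.
\end{equation}

\begin{lemma}\label{lpert}
Let $b>0$ and $0<c<b^2$. There is $0<\delta<1$ such that the following holds for large $N$, with
$$\Lambda=\log\log N,\qquad d=[c\Lambda],\qquad\eta=(\log N)^{-\delta}.$$
Let a finite family of independent fair signs be divided into $K\le1/\eta$ sets of size at least $\sqrt N$. Let $Y\in\R^K$ be the vector of the sums over these sets, each normalized to have variance $1$. Let $u_1,\dots,u_K$ be vectors of length at most $1$, and let $F$ be an event determined by $Y$ on which $\max_i|\langle u_i,Y\rangle|\ge b\sqrt{2\Lambda}$. Then there is a function $h$ of $Y$ such that $h=1$ on $F$, $|h|\le\eta$ outside $F$, and $h$ is orthogonal to every function of at most $d$ of the signs.
\end{lemma}

\begin{proof}
Use (\ref{mrs}) with $1<a<b/\sqrt c$, and let $\delta=\min(\kappa c/4,1/2)$. Let $Q$ be a real polynomial on $\R^K$ of degree at most $d$ with $\E|Q(G)|=1$. Applying (\ref{mrs}) on the lines parallel to each nonzero $u_i$, we find
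$$\E\,|Q(G)|\one_{\{\max_i|\langle u_i,G\rangle|\ge b\sqrt{2\Lambda}-1\}}\le Ke^{-\kappa d}\le\eta^2.$$

By the $L_1$ form of the Berry--Esseen theorem we can couple $Y$ and $G$ so that $\E|Y-G|\ll KN^{-1/4}$. The event $B=\{|Y-G|>N^{-1/8}\}$ then has probability at most $N^{-1/8+o(1)}$. By (\ref{coef}), the moduli of the coefficients of $Q$ add up to at most $N^{o(1)}$. By Khinchin's inequality, $\E(1+|Y|+|G|)^{2d}\le N^{o(1)}$. Using the mean value theorem outside $B$ and the Cauchy--Schwarz inequality on $B$, we get
$$\E|Q(Y)-Q(G)|+\E|Q(G)|\one_B\le N^{-1/16+o(1)},$$
uniformly in $Q$. For large $N$ it follows that $\E|Q(Y)|\one_F\le2\eta^2$ and $\E|Q(Y)|\one_{F^c}\ge1/2$. Hence every real polynomial $Q$ of degree at most $d$ satisfies
$$\E|Q(Y)|\one_F\le\eta\,\E|Q(Y)|\one_{F^c}.$$

Thus $Q(Y)\one_{F^c}\mapsto-\E Q(Y)\one_F$ is a well-defined linear functional of norm at most $\eta$ for the $L_1$ norm. By the Hahn--Banach theorem it is represented on $F^c$ by a function $h$ of $Y$ with $|h|\le\eta$. Put $h=1$ on $F$. Then $\E hQ(Y)=0$ whenever $\deg Q\le d$.

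Finally, the conditional expectation given $Y$ of a product of at most $d$ signs is a polynomial in $Y$ of degree at most $d$. This follows by averaging over permutations within each set, since the $j$-th elementary symmetric function of a family of signs is a polynomial of degree $j$ in their sum.
\end{proof}

In particular $\E h=0$, so $1-h$ and $1+h/\eta$ are probability densities. Under either of them any $d$ of the signs remain independent and fair.

\medskip\noindent{\it The case $\liminf\omega_k/\log\log k<1$.}
Choose $c<1$ larger than this lower limit, and take $b=1$. There are infinitely many large $N$ with $\omega_{N^2}+1\le d$, and we select them so that the intervals $(N,N^2]$ are disjoint. Fix an integer $\theta\ge2$. To every block $(\theta^{j-1},\theta^j]$ contained in such an interval apply Lemma \ref{lpert} with $K=1$ and $F=\{Y\ge\sqrt{(2+\delta)\Lambda}\}$. Give the signs of the block the density $1+h/\eta$. Let different blocks be independent, and fill the remaining positions with independent fair signs. Then each $X_k$ has the required independence property.

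By the Berry--Esseen theorem, the original probability of $F$ is $(\log N)^{-1-\delta/2+o(1)}$. Its new probability is therefore at least $(\log N)^{-1+\delta/2+o(1)}$. Each interval $(N,N^2]$ contains $\gg_\theta\log N$ blocks, so a.s.\ infinitely many of these independent events occur. Consequently
$$\limsup_{n\to\infty}\frac{|S_n|}{\phi(n)}\ge\frac{\sqrt{(1+\delta/2)(1-1/\theta)}}{1+\theta^{-1/2}}\quad\text{a.s.}$$
The right side exceeds $1$ for large $\theta$.

\medskip\noindent{\it The case $\limsup\omega_k/\log\log k<2$.}
Choose $c<b^2<1$ so that $2c$ exceeds this upper limit. Fix a large integer $s$ and put $t_j=[2^{j/s}]$. Call $(t_{j-1},t_j]$ a \emph{cell} and $(t_{j-s^2},t_j]$ a \emph{window}. Let $V_j$ be the sum of the signs in the latter.

For $N=2^{2^i}$, $i\ge i_0$, the interval $(N,N^2]$ consists of $s2^i$ cells, each of size at least $\sqrt N$. Divide them into groups of $[1/\eta]$ consecutive cells, the last group possibly being shorter. For a group $\Gamma$, let $F_\Gamma$ be the event that $|V_j|\ge b\sqrt{2t_j\Lambda}$ for some window contained in $\Gamma$. Lemma \ref{lpert} provides a corresponding function $h_\Gamma$. Give the signs in $(N,N^2]$ the density
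\begin{equation}\label{mix}
\frac1{1+\eta}\prod_\Gamma(1-h_\Gamma)+\frac\eta{1+\eta}\prod_\Gamma\Big(1+\frac{h_\Gamma}\eta\Big).
\end{equation}
Let different intervals be independent, and fill the initial positions with independent fair signs.

When (\ref{mix}) is expanded, the constant term is $1$ and the terms with a single factor $h_\Gamma$ cancel. A product of two or more factors is orthogonal to every function of at most $2d+1$ signs, because one of the groups involved contains at most $d$ of these signs. So any $2d+1$ signs in $(N,N^2]$ are independent and fair. Since $\omega_{N^2}\le2d$ for large $N$, the required independence property holds.

Let $\PP'$ be the law obtained by using only the density $\prod_\Gamma(1-h_\Gamma)$ on each interval. The numbers $\eta$ are summable over $i$, so our law is at least a positive multiple of $\PP'$. It suffices to prove that $\limsup|S_n|/\phi(n)<1$ holds $\PP'$-a.s.

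Under $\PP'$ the groups are independent, each has density at most $2$, and no $F_\Gamma$ occurs. Only $O_s((\log N)^{1-\delta})$ windows ending in $(N,N^2]$ are not contained in one group. For large $N$ each of them meets at most three groups, so Hoeffding's inequality gives
$$\PP'\big(|V_j|\ge\sqrt{(2-\delta)t_j\Lambda}\big)\le16(\log N)^{-1+\delta/2}.$$
These probabilities add up to $O_s((\log N)^{-\delta/2})$, which is summable over $i$. Hence $\PP'$-a.s., for all large $j$,
$$|V_j|\le\beta\phi(t_j),\qquad\text{where }\beta=\max\big(b,\sqrt{1-\delta/2}\big)<1.$$
Adding consecutive disjoint windows gives $\limsup_j|S_{t_j}|/\phi(t_j)\le\beta/(1-2^{-s/2})$. By the maximal form of Hoeffding's inequality,
$$\PP'\Big(\max_{t_{j-1}<n\le t_j}|S_n-S_{t_{j-1}}|\ge2\sqrt{(t_j-t_{j-1})\log j}\Big)\le4j^{-2}$$
for large $j$. Therefore
$$\limsup_{n\to\infty}\frac{|S_n|}{\phi(n)}\le\frac\beta{1-2^{-s/2}}+\sqrt{2(2^{1/s}-1)}\qquad\PP'\text{-a.s.}$$
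As $\beta$ does not depend on $s$, the right side is less than $1$ for large $s$. Theorem \ref{th3} is proved.

\subsection{Proof of Theorem \ref{th4}}

Call the numbers with a given $i$ block $i$. They are distinct multiples of $b_i^{2i+1}$ and are less than $b_i^{4i+1}$. Since $b_{i-1}^2\le b_i$, all terms of earlier blocks are less than $b_i^{2i}$. The blocks up to $i$ contain fewer than $2^{2^i+2}$ terms.

Suppose that a relation (\ref{rel}), with coefficients in the appropriate range, contains a term of rank greater than $N$, where $N$ is large. Let $i$ be the last block involved. Then $N<2^{2^i+2}$, so $r\le\omega_N\le2i$, and in both cases $p_i\sum|a_j|<b_i$. The earlier blocks thus contribute less than $b_i^{2i+1}$ in modulus, and the contribution of block $i$ must vanish by itself. Indexing its coefficients by $t$, we obtain
$$\sum_{s=1}^{2i}c_sb_i^s=0,\qquad c_s=\sum_ta_t\,(t^s\bmod p_i),\qquad|c_s|<b_i.$$
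Hence all $c_s$ vanish. But by Vandermonde's determinant, any $2i$ of the vectors $(t^s\bmod p_i)_{1\le s\le2i}$ are linearly independent modulo $p_i$, and therefore over $\mathbb Q$. This contradiction proves the Diophantine conditions.

If $n_k$ lies in block $i\ge4$, then $k\ge2^{2^{i-1}}$ and $\log n_k\le(4i+1)\log b_i$. This gives the growth bounds, and the limit theorems follow from Theorem \ref{th1}.

\end{document}
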